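\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\UU}{\boldsymbol{U}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\hh}{\boldsymbol{h}}
\newcommand{\jj}{\boldsymbol{j}}
\newcommand{\zz}{\boldsymbol{\zeta}}
\newcommand{\Ls}{\boldsymbol{L}^2_\sigma}
\newcommand{\Vs}{\boldsymbol{V}_{\!\sigma}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
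\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}
\title{Global well-posedness for the two-dimensional Ding--Spelt--Shu system with arbitrary density ratio and thin interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ding--Spelt--Shu system is a Navier--Stokes--Cahn--Hilliard model for two incompressible fluids with a large density ratio. No energy inequality has been known for it, and the available global results for models of this type require nearly equal densities. We consider the system in a bounded smooth domain $\Omega\subset\R^2$, with constant viscosity and the logarithmic potential. For every density ratio and every bound on the initial energy, we prove existence and uniqueness of a global strong solution, provided that the interface thickness $\eps$ is small and the mobility $m$ is small compared with $\eps$ and with $\|\nabla\uu_0\|_{L^2}^{-2}$. This covers the scaling $m\sim\eps^2$ recommended for computations. In this regime an arbitrarily small correction of the energy is a Lyapunov functional for the unforced system, and every unforced solution converges to an equilibrium. We also show that the uncorrected energy inequality is false whenever the densities differ, even for arbitrarily small energy and velocity.
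\end{abstract}

\section{Introduction}
This paper concerns the following diffuse interface system in $\Omega\times(0,T)$:
\begin{align}
\rho(\phi)(\uu_t+\uu\cdot\nabla\uu)-\nu\Delta\uu+\nabla p&=\mu\nabla\phi+\rho(\phi)\bg,\label{NS}\\
\nabla\cdot\uu&=0,\label{div}\\
\phi_t+\uu\cdot\nabla\phi&=m\Delta\mu,\label{CH1}\\
\mu&=-\eps\Delta\phi+\eps^{-1}W'(\phi),\label{CH2}
\end{align}
where $\Omega$ is a bounded smooth domain in $\R^2$. We impose the conditions
\begin{align}
&\uu|_{t=0}=\uu_0,\quad \phi|_{t=0}=\phi_0 &&\text{in }\Omega,\label{IC}\\
&\uu=\boldsymbol 0,\quad \partial_{\mathbf n}\phi=\partial_{\mathbf n}\mu=0&&\text{on }\partial\Omega\times(0,T).\label{BC}
\end{align}
The unknowns are the volume averaged velocity $\uu$, the pressure $p$, the difference $\phi$ of the volume fractions and the chemical potential $\mu$. The positive constants $\nu$, $m$ and $\eps$ are the viscosity, the mobility and the interface thickness, and $\bg$ is a given force per unit mass. If $\rho_+,\rho_->0$ are the densities of the pure fluids, the mixture has density
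\[
\rho(\phi)=\frac{\rho_++\rho_-}{2}+\kappa\phi,\qquad \kappa=\frac{\rho_+-\rho_-}{2}.
\]
We use the Flory--Huggins potential
\begin{equation}\label{W}
W(s)=\frac A2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big]-\frac B2s^2+c_W,\qquad 0<A<B,
\end{equation}
with $c_W$ chosen so that $\min W=0$. It confines $\phi$ to $(-1,1)$ and hence keeps the density between $\rho_-$ and $\rho_+$.

System \eqref{NS}--\eqref{CH2} is the model of Ding, Spelt and Shu \cite{DSS}, here with constant viscosity and mobility and with the potential \eqref{W}. It was designed for the simulation of flows with large density ratios. Its energy and dissipation are
\[
E=\frac12\int_\Omega\rho(\phi)|\uu|^2\dd x+E_f(\phi),\qquad
E_f(\phi)=\int_\Omega\Big(\frac\eps2|\nabla\phi|^2+\frac1\eps W(\phi)\Big)\dd x,
\]
\[
\cD=\int_\Omega\big(\nu|\nabla\uu|^2+m|\nabla\mu|^2\big)\dd x .
\]
The density diffuses, since
\begin{equation}\label{mass}
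\partial_t\rho(\phi)+\nabla\cdot(\rho(\phi)\uu)=\kappa m\Delta\mu .
\end{equation}
As a result, the energy balance contains a cubic term without a sign:
\begin{equation}\label{balance}
\ddt E+\cD=\int_\Omega\rho(\phi)\bg\cdot\uu\dd x+\cR,\qquad
\cR=-\frac{\kappa m}{2}\int_\Omega\nabla\mu\cdot\nabla|\uu|^2\dd x .
\end{equation}

For $\kappa=0$ the system is Model H, whose two-dimensional theory is well developed \cite{Abels,GMT}. For $\kappa\ne0$, Abels, Garcke and Gr\"un \cite{AGG} pointed out that no energy inequality was known for \eqref{NS}--\eqref{CH2}. They derived a different model, in which an additional momentum flux cancels $\cR$. That model has global weak solutions \cite{ADG} and, in the plane, global strong solutions \cite{Gio,AGGio}. Global results are also available for quasi-incompressible models (see \cite{FFLW} and its references) and for a model with an independently transported density \cite{GT}. All of these results start from an exact energy law.

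The closest earlier work without such a law is that of Boyer \cite{Boyer}, on a related and more elaborate model with volume averaged velocity. For general densities he obtained local solutions of high regularity and left the existence of weaker solutions open. His global solutions, which are strong in two dimensions, require the two densities to be close. To our knowledge, no global existence result for large data and large density ratio has been proved for either model.

We obtain such a result for \eqref{NS}--\eqref{BC} in the regime of thin interfaces and small mobility, and we decide the question of the energy inequality. More precisely, we prove:
\begin{enumerate}[(1)]
\item (Theorem \ref{T1}) existence, uniqueness and strict separation of a global strong solution, for any density ratio and any energy level, when $\eps$, $m/\eps$ and $m\|\nabla\uu_0\|_{L^2}^2$ are small;
\item (Theorem \ref{T2}) a corrected energy inequality in this regime, smallness of $\cR$ in $L^1(0,\infty)$, and convergence to an equilibrium;
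\item (Theorem \ref{T3}) failure of the uncorrected energy inequality, for all values of the parameters with $\rho_+\neq\rho_-$.
\end{enumerate}
The regime in (1) contains $m=m_0\eps^\alpha$ for all $m_0>0$ and $\alpha>1$, once $\eps$ is small. In particular it contains the scaling $m\sim\eps^2$ proposed in \cite{Mag}.

The factor $m$ in $\cR$ does not by itself make this term small. The energy controls only $\sqrt m\,\nabla\mu$ in $L^2$, and the capillary force then leads to a bound of order $m^{-1/2}$ for $\nabla^2\uu$. When these bounds are inserted in $\cR$, all powers of $m$ cancel. The problem is critical at the length scale $\sqrt m$, and $\cR$ is small if kinetic energy does not concentrate on discs of that radius.

We exclude this concentration by rescaling. For this purpose we use the capillary force in two forms. The form $-\phi\nabla\mu$ gives bounds that are invariant under the rescaling. The divergence form, together with $|\phi|\le1$, shows that the rescaled force tends to zero. A concentration would therefore produce a nonzero solution of the unforced Navier--Stokes equations with variable density that emerges from rest, and no such solution exists. The densities converge only weakly, and we identify the limit of the inertial term by means of \eqref{mass}. No regularity of the interface is assumed, so changes of topology are allowed.

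Several ingredients are known. The bound on the capillary stress through $|\phi|\le1$ and the $H^2$-estimate of \cite{GGW} was used by Chen \cite{Chen} to control a Marangoni term. The $H^1$-estimate for a fluid with bounded density is classical \cite{LS}. We also use Lions' vanishing lemma \cite{Lions}, an elementary case of compensated compactness \cite{Murat}, and the familiar combination of rescaling with a Liouville theorem (see, e.g., \cite{KNSS}).

\textit{Plan of the paper.} Section \ref{S2} collects notation and inequalities and states the results. Global strong solutions are constructed in Section \ref{S3}, and the energy law is studied in Section \ref{S4}. The appendices contain the facts that we need on the convective Cahn--Hilliard equation, the construction of local solutions, and the proof of the Liouville lemma.

\section{Preliminaries}\label{S2}
\subsection{Notations}
Let $\cO$ denote $\Omega$, the plane, or an open half-plane. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\cO)$. The spaces $\Ls(\cO)$ and $\Vs(\cO)$ are the closures in $L^2$ and $H^1$ of the set $C^\infty_{0,\sigma}(\cO)$ of solenoidal test fields, and $\mathbb P$ is the orthogonal projection onto $\Ls(\cO)$. For these domains, $\Vs(\cO)$ consists of all solenoidal fields in $H^1_0(\cO)$; see \cite{Heywood}. We omit the domain when it is $\Omega$. For a compact interval $I$ we put
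\[
X(I;\cO)=H^1(I;\Ls(\cO))\cap L^2(I;\Vs(\cO)\cap H^2(\cO)),\qquad X_T=X([0,T];\Omega).
\]
Every $\uu\in X(I;\cO)$ belongs to $C(I;\Vs(\cO))$, and $\|\nabla\uu\|^2$ is absolutely continuous with derivative $-2(\Delta\uu,\uu_t)$.

We set $\rho_*=\min\{\rho_+,\rho_-\}$ and $\rho^*=\max\{\rho_+,\rho_-\}$. The objects $\Omega,\rho_\pm,\nu,W$ are fixed throughout. Unless we say otherwise, positive constants $c,C$ depend only on them, and further dependence is shown by a subscript. In particular, these constants do not depend on $\eps$, $m$ or time.

With $\Sigma=\eps\nabla\phi\otimes\nabla\phi$, the capillary force can be written as
\begin{equation}\label{force}
\mu\nabla\phi=-\phi\nabla\mu+\nabla(\phi\mu)=-\nabla\cdot\Sigma+\nabla\Big(\frac\eps2|\nabla\phi|^2+\frac1\eps W(\phi)\Big).
\end{equation}
Gradients will be absorbed in the pressure without comment.

\subsection{Useful inequalities}
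For $\uu\in\Vs(\cO)\cap H^2(\cO)$ we have the Ladyzhenskaya and Stokes inequalities
\begin{equation}\label{Lady}
\|\uu\|_{L^4}^2\le C\|\uu\|\|\nabla\uu\|,\qquad
\|\nabla\uu\|_{L^4}^2\le C\|\nabla\uu\|\|\nabla^2\uu\|,\qquad
\|\nabla^2\uu\|\le C\|\mathbb P\Delta\uu\|.
\end{equation}
For the last one see \cite[Chapter III]{Sohr}; in the plane and the half-plane, the lower order terms in the Stokes estimate are removed by dilation. In $\Omega$ we also have $\|\uu\|_{H^2}\le C\|\nabla^2\uu\|$.

On a unit square $Q$ we have $\|f\|_{L^4(Q)}^4\le C\|f\|_{L^2(Q)}^2\|f\|_{H^1(Q)}^2$. Summing over the squares of a grid gives Lions' inequality
\begin{equation}\label{vanish}
\|f\|_{L^4(\R^2)}^4\le C\Big(\sup_Q\|f\|_{L^2(Q)}^2\Big)\|f\|_{H^1(\R^2)}^2 .
\end{equation}

The next two lemmas require no regularity of the density.

\begin{lemma}\label{Llin}
Let $r$ be measurable on $\cO\times I$ with $\rho_*\le r\le\rho^*$, let $\hh\in L^2(\cO\times I)$, and let $\uu\in X(I;\cO)$.

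(i) If $\mathbb P(r\uu_t-\nu\Delta\uu-\hh)=0$, then
\begin{equation}\label{lin}
\ddt\|\nabla\uu\|^2+c\big(\|\uu_t\|^2+\|\nabla^2\uu\|^2\big)\le C\|\hh\|^2 .
\end{equation}

(ii) If $\mathbb P\big(r(\uu_t+\uu\cdot\nabla\uu)-\nu\Delta\uu-\hh\big)=0$, then
\begin{equation}\label{nonlin}
\ddt\|\nabla\uu\|^2+c\big(\|\uu_t\|^2+\|\nabla^2\uu\|^2\big)\le C\|\uu\|_{L^4}^4\|\nabla\uu\|^2+C\|\hh\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
In case (i), testing with $\uu_t$ gives $\nu\ddt\|\nabla\uu\|^2+\rho_*\|\uu_t\|^2\le\rho_*^{-1}\|\hh\|^2$. By \eqref{Lady}, $\|\nabla^2\uu\|^2\le C(\|\uu_t\|^2+\|\hh\|^2)$. Adding a small multiple of the second inequality to the first proves \eqref{lin}. For (ii), apply (i) with right-hand side $\hh-r\uu\cdot\nabla\uu$, and use Young's inequality in
\begin{equation}\label{conv}
\|\uu\cdot\nabla\uu\|^2\le C\|\uu\|_{L^4}^2\|\nabla\uu\|\|\nabla^2\uu\|.
\end{equation}
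This gives \eqref{nonlin}.
\end{proof}

\begin{lemma}[Liouville property]\label{Lliou}
Let $H$ be the plane or a half-plane, let $0<S\le\infty$, and let $r$ be measurable with $\rho_*\le r\le\rho^*$. Suppose that $\vv\in X([-L,0];H)$ for every finite $L\in(0,S]$, that
\[
\mathbb P\big(r(\vv_s+\vv\cdot\nabla\vv)-\nu\Delta\vv\big)=0,\qquad
\sup_{-S<s\le0}\|\vv(s)\|^2+\int_{-S}^0\|\nabla\vv\|^2\dd s<\infty,
\]
and that $\vv(-S)=\boldsymbol0$ if $S<\infty$. Then $\vv(0)=\boldsymbol0$.
\end{lemma}
The proof is in Appendix \ref{AC}. Finally, we record the estimate of the capillary stress (cf.\ \cite{GGW,Chen}), keeping track of $\eps$.

\begin{lemma}\label{Lstress}
Let $\phi\in H^3(\Omega)$ satisfy $\partial_{\mathbf n}\phi=0$, $\max|\phi|<1$ and $E_f(\phi)\le K$, and let $\mu$ be given by \eqref{CH2}. Then
\begin{equation}\label{stress}
\|\Sigma\|^2\le C_K\big(\sqrt\eps\,\|\nabla\mu\|+\eps^{-1}\big).
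\end{equation}
\end{lemma}
\begin{proof}
Since $|\phi|\le1$,
\[
\|\nabla\phi\|_{L^4}^4=-\int_\Omega\phi\,\nabla\cdot(|\nabla\phi|^2\nabla\phi)\dd x\le C\|\nabla\phi\|_{L^4}^2\|\nabla^2\phi\|.
\]
Elliptic regularity for the Neumann problem then yields $\|\Sigma\|=\eps\|\nabla\phi\|_{L^4}^2\le C\eps\|\Delta\phi\|$. We multiply \eqref{CH2} by $-\eps\Delta\phi$ and use $W''\ge-B$ to obtain
\[
\eps^2\|\Delta\phi\|^2\le\eps\|\nabla\mu\|\|\nabla\phi\|+B\|\nabla\phi\|^2 .
\]
As $W\ge0$, we have $\|\nabla\phi\|^2\le2K/\eps$, and \eqref{stress} follows.
\end{proof}

\subsection{Main Results}
We always assume that $\bg\in L^2(\Omega\times(0,\infty))$. We call $(\uu_0,\phi_0)$ \emph{admissible} if $\uu_0\in\Vs$ and
\begin{gather*}
\phi_0\in H^2(\Omega),\qquad \partial_{\mathbf n}\phi_0=0,\qquad \|\phi_0\|_{L^\infty}\le1,\qquad \Big|\int_\Omega\phi_0\dd x\Big|<|\Omega|,\\
\mu_0:=-\eps\Delta\phi_0+\eps^{-1}W'(\phi_0)\in H^1(\Omega).
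\end{gather*}

\begin{definition}[Strong Solutions]
A triple $(\uu,\phi,\mu)$ is a strong solution on $[0,T]$ if $\uu\in X_T$,
\begin{equation}\label{class}
\begin{gathered}
\phi\in L^\infty(0,T;H^3)\cap H^1(0,T;H^1),\qquad \max_{\overline\Omega\times[0,T]}|\phi|<1,\\
\mu\in C([0,T];H^1)\cap L^2(0,T;H^3),
\end{gathered}
\end{equation}
and \eqref{NS}--\eqref{BC} hold almost everywhere for some $p\in L^2(0,T;H^1)$. It is global if this is true for all $T>0$.
\end{definition}

\begin{thm}[Global Well-posedness]\label{T1}
Let $\rho_+,\rho_-,\nu$ and $M$ be arbitrary positive numbers. There is $\delta_0\in(0,1]$, depending only on $M,\Omega,\rho_\pm,\nu,W$, with the following property. Suppose that the data are admissible, that
\begin{equation}\label{hypM}
E(0)\le M,\qquad \int_0^\infty\|\bg\|^2\dd t\le M,
\end{equation}
and that, with $\delta=\delta_0$,
\begin{equation}\label{hypd}
\eps\le\delta,\qquad m\le\delta\eps,\qquad m\|\nabla\uu_0\|^2\le\delta .
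\end{equation}
Then \eqref{NS}--\eqref{BC} has a unique global strong solution. It satisfies
\begin{equation}\label{unif}
\sup_{t\ge0}\big(E+m\|\nabla\uu\|^2\big)+\int_0^\infty\big(\cD+m\|\uu_t\|^2+m\|\nabla^2\uu\|^2\big)\dd t\le C_M .
\end{equation}
Moreover, $\phi\in L^\infty(0,\infty;H^3)$ and $\sup_{\Omega\times(0,\infty)}|\phi|<1$.
\end{thm}

\begin{remark}
The hypotheses allow large data. Fix any $\uu_0\in\Vs$ and any smooth set compactly contained in $\Omega$, with signed distance function $d$. Let $\pm\beta$ be the zeros of $W$, and let $q:\R\to[-\beta,\beta]$ be smooth with $q(s)=\pm\beta$ for $\pm s\ge1$. Then $\phi_0=q(d/\eps)$ is admissible for small $\eps$ and has bounded energy as $\eps\to0$. Hence Theorem \ref{T1} applies for all small $\eps$ if $m=m_0\eps^\alpha$, where either $\alpha>1$, or $\alpha=1$ and $m_0\le\delta_0$. Constant gravity is covered on any prescribed finite time interval, by setting $\bg=\boldsymbol0$ afterwards.
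\end{remark}

\begin{thm}[Corrected Energy Law]\label{T2}
Let $M>0$ and $\gamma\in(0,\frac14]$. There are $\lambda\in(0,\gamma]$ and $\delta\in(0,\delta_0]$, depending only on $\gamma,M,\Omega,\rho_\pm,\nu,W$, such that under \eqref{hypM} and \eqref{hypd} the functional $\cL=E+\lambda m\|\nabla\uu\|^2$ satisfies $0\le\cL-E\le C_M\gamma$ and
\begin{equation}\label{lyap}
\ddt\cL+(1-\gamma)\cD\le(\rho(\phi)\bg,\uu)+\gamma m\|\bg\|^2\qquad\text{for a.e. }t>0 .
\end{equation}
In addition,
\begin{equation}\label{Rsmall}
\int_0^\infty|\cR|\dd t\le C_M\gamma .
\end{equation}
If $\bg=\boldsymbol0$, every solution given by Theorem \ref{T1} converges in $\Vs\times H^2$, as $t\to\infty$, to a pair $(\boldsymbol0,\phi_\infty)$ for which $-\eps\Delta\phi_\infty+\eps^{-1}W'(\phi_\infty)$ is constant.
\end{thm}

The correction in $\cL$ cannot be omitted, even under the hypotheses of Theorem \ref{T1}.

\begin{thm}[Failure of the Energy Inequality]\label{T3}
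Let $\rho_+\ne\rho_-$ and $\bg=\boldsymbol0$, and let $\nu,\eps,m,\eta$ be any positive numbers. There are smooth admissible data with $E(0)\le\eta$ and $\|\nabla\uu_0\|\le\eta$ whose strong solution satisfies $E(t)>E(0)$ for all sufficiently small $t>0$.
\end{thm}

\begin{remark}
We do not settle global existence for arbitrary values of $\eps$ and $m$. Nor do we treat unequal viscosities, three dimensions, or the model of \cite{Boyer} itself. The number $\delta_0$ comes from a compactness argument and is not explicit.
\end{remark}

\section{Global Strong Solutions}\label{S3}
\subsection{Existence}
We divide the existence part of the proof of Theorem \ref{T1} into four steps.

\subsubsection{Construction of local solutions}
\begin{prop}\label{Ploc}
For all $\eps,m>0$ and all admissible data there is a unique strong solution on a maximal interval $[0,T_*)$. If $T_*<\infty$, then $\|\nabla\uu\|+E_f(\phi)$ is unbounded on $[0,T_*)$.
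\end{prop}
Uniqueness is proved in Section \ref{Suniq} and the rest in Appendix \ref{AB}.

Strong solutions satisfy \eqref{balance}. Indeed, \eqref{CH1} gives
\[
\ddt E_f(\phi)=(\mu,\phi_t)=-m\|\nabla\mu\|^2-(\mu\nabla\phi,\uu).
\]
By \eqref{mass}, every $\ww\in X_T$ satisfies
\begin{equation}\label{kin}
\frac12\ddt\int_\Omega\rho(\phi)|\ww|^2\dd x=\big(\rho(\phi)(\ww_t+\uu\cdot\nabla\ww),\ww\big)+\frac{\kappa m}2\int_\Omega\Delta\mu\,|\ww|^2\dd x .
\end{equation}
Taking $\ww=\uu$, using \eqref{NS} and adding the two identities, we obtain \eqref{balance}.

\subsubsection{A priori estimates}
We call a strong solution \emph{$K$-bounded on $[0,T]$} if
\[
\sup_{[0,T]}E+\int_0^T\cD\dd t\le K,\qquad\int_0^T\|\bg\|^2\dd t\le K .
\]

\textbf{a) Estimate for $\|\nabla\uu\|$.} By \eqref{force}, Lemma \ref{Llin}(ii) applies with $\hh=-\phi\nabla\mu+\rho(\phi)\bg$. Since $|\phi|\le1$, it gives
\begin{equation}\label{H1}
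m\ddt\|\nabla\uu\|^2+c_1m\big(\|\uu_t\|^2+\|\nabla^2\uu\|^2\big)\le C\big(m\|\uu\|_{L^4}^4\|\nabla\uu\|^2+m\|\nabla\mu\|^2+m\|\bg\|^2\big).
\end{equation}
Suppose that the solution is $K$-bounded and that \eqref{hypd} holds with $\delta\le1$. Then $\int_0^T\|\uu\|_{L^4}^4\dd t\le C_K$ by \eqref{Lady}, and Gronwall's lemma yields
\begin{equation}\label{H1K}
\sup_{[0,T]}m\|\nabla\uu\|^2+m\int_0^T\big(\|\uu_t\|^2+\|\nabla^2\uu\|^2\big)\dd t\le C_K .
\end{equation}

\textbf{b) Estimate for $\cR$.} By H\"older's inequality, \eqref{Lady} and Young's inequality,
\begin{align}
|\cR|&\le|\kappa|m\|\nabla\mu\|\|\uu\|_{L^4}\|\nabla\uu\|_{L^4}\notag\\
&\le C\big(m\|\uu\|_{L^4}^4\big)^{1/4}\big(\sqrt m\|\nabla\mu\|\big)\|\nabla\uu\|^{1/2}\big(\sqrt m\|\nabla^2\uu\|\big)^{1/2}\notag\\
&\le C_1\big(m\|\uu\|_{L^4}^4\big)^{1/4}\big(\cD+m\|\nabla^2\uu\|^2\big).\label{Rest}
\end{align}
So far we only know that $m\|\uu\|_{L^4}^4\le C_K$. The next step shows that this quantity is small.

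\subsubsection{Absence of concentration}
\begin{prop}\label{Pconc}
For all $K,\eta>0$ there is $\delta(K,\eta)\in(0,1]$ with the following property. If \eqref{hypd} holds with $\delta=\delta(K,\eta)$ and a strong solution is $K$-bounded on some interval $[0,T]$, then
\[
m\|\uu(t)\|_{L^4}^4\le\eta\qquad\text{for all }t\in[0,T].
\]
\end{prop}

\begin{proof}
Suppose that this fails for some $K$ and $\eta$. Then there are parameters $\eps_n,m_n$, forces $\bg_n$, times $t_n\ge0$ and strong solutions $(\uu_n,\phi_n,\mu_n)$, which are $K$-bounded on $[0,t_n]$, such that \eqref{hypd} holds with $\delta=1/n$ and
\[
m_n\|\uu_n(t_n)\|_{L^4}^4>\eta .
\]
We pass to subsequences without relabelling.

\medskip
\textbf{Step 1. Rescaling.} Put $\ell_n=\sqrt{m_n}$ and extend $\uu_n$ by zero outside $\Omega$. By \eqref{H1K}, the functions $y\mapsto\ell_n\uu_n(\ell_ny,t_n)$ are bounded in $H^1(\R^2)$, and the fourth powers of their $L^4$-norms exceed $\eta$. By \eqref{vanish} there are $x_n\in\Omega$ and $\eta_1>0$ such that
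\begin{equation}\label{lower}
\int_{B(x_n,2\ell_n)}|\uu_n(t_n)|^2\dd x\ge\eta_1\qquad\text{for all }n.
\end{equation}
We write $x=x_n+\ell_ny$ and $t=t_n+m_ns$, and set $\Omega_n=(\Omega-x_n)/\ell_n$ and $S_n=t_n/m_n$. Define the following functions of $(y,s)$ by evaluating the right-hand sides at $(x,t)$:
\begin{gather*}
\vv_n=\ell_n\uu_n,\qquad r_n=\rho(\phi_n),\qquad \jj_n=\kappa\ell_n^3\nabla_x\mu_n,\\
G_n=m_n\eps_n\nabla_x\phi_n\otimes\nabla_x\phi_n,\qquad \hh_n=\ell_n^3\rho(\phi_n)\bg_n .
\end{gather*}
By \eqref{NS}, \eqref{force} and \eqref{mass}, in $Q_n=\Omega_n\times(-S_n,0)$ we have
\begin{align}
r_n(\partial_s\vv_n+\vv_n\cdot\nabla\vv_n)-\nu\Delta\vv_n+\nabla q_n&=-\nabla\cdot G_n+\hh_n,\label{resNS}\\
\partial_sr_n+\nabla\cdot(r_n\vv_n-\jj_n)&=0,\label{resmass}
\end{align}
for some pressure $q_n$. The $K$-boundedness and \eqref{H1K} become
\begin{equation}\label{resb}
\sup_{-S_n\le s\le0}\|\vv_n(s)\|_{H^1(\R^2)}^2+\iint_{Q_n}\big(|\nabla\vv_n|^2+|\nabla^2\vv_n|^2+|\partial_s\vv_n|^2+|\jj_n|^2\big)\le C_K .
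\end{equation}

The right-hand side of \eqref{resNS} tends to zero. First, $\iint_{Q_n}|\hh_n|^2\le C_Km_n$. Next, Lemma \ref{Lstress} gives
\[
\|G_n(s)\|_{L^2(\Omega_n)}^2\le C_K\Big(\sqrt{\eps_n}\,m_n\|\nabla\mu_n(t)\|_{L^2(\Omega)}+\frac{m_n}{\eps_n}\Big).
\]
We also have
\[
\int_{-S_n}^0m_n^2\|\nabla\mu_n(t)\|_{L^2(\Omega)}^2\dd s=m_n\int_0^{t_n}\|\nabla\mu_n\|_{L^2(\Omega)}^2\dd t\le K .
\]
Hence, for each fixed $L>0$,
\begin{equation}\label{Gzero}
\iint_{Q_n\cap\{s>-L\}}|G_n|^2\le C_K\Big(\sqrt{\eps_nL}+\frac{m_n}{\eps_n}L\Big)\longrightarrow0 .
\end{equation}

\textbf{Step 2. Compactness.} We may assume that $S_n\to S\in[0,\infty]$ and that $\operatorname{dist}(x_n,\partial\Omega)/\ell_n\to d\in[0,\infty]$. If $d=\infty$, let $H=\R^2$. Otherwise we may assume that the outer normals at the boundary points nearest to $x_n$ converge to a unit vector $\mathbf e$, and we let $H=\{y:y\cdot\mathbf e<d\}$. Since $\partial\Omega$ is smooth and $\ell_n\to0$, each compact subset of $H$ is eventually contained in $\Omega_n$, and each compact subset of $\R^2\setminus\overline H$ is eventually disjoint from $\Omega_n$.

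Set $\vv_n(s)=\vv_n(-S_n)$ for $s<-S_n$. By \eqref{resb}, $\vv_n$ is bounded in $L^\infty(-\infty,0;H^1(\R^2))$ and $\partial_s\vv_n$ is bounded in $L^2(\R^2\times(-\infty,0))$. The theorems of Rellich and Arzel\`a--Ascoli provide a limit $\vv$ such that
\begin{equation}\label{cv1}
\vv_n\to\vv\quad\text{in }C([-L,0];L^4(B(0,L)))\quad\text{for all }L>0,
\end{equation}
and $\vv_n(s)\rightharpoonup\vv(s)$ in $H^1(\R^2)$ for every $s\le0$. The limit is bounded in $H^1(\R^2)$, continuous with values in $L^2(\R^2)$, and satisfies $\partial_s\vv\in L^2(\R^2\times(-\infty,0))$. Each $\vv(s)$ is solenoidal and vanishes outside $H$, so $\vv(s)\in\Vs(H)$. By \eqref{lower} and \eqref{cv1},
\begin{equation}\label{nonzero}
\vv(0)\neq\boldsymbol0 .
\end{equation}

If $S<\infty$ and $s<-S$, then
\[
\|\nabla\vv(s)\|^2\le\liminf_{n\to\infty}m_n\|\nabla\uu_n(0)\|_{L^2(\Omega)}^2=0 .
\]
Thus $\vv(s)=\boldsymbol0$, and by continuity $\vv(-S)=\boldsymbol0$. In view of \eqref{nonzero}, this also shows that $S>0$.

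Let $Q_\infty=H\times(-S,0)$. By \eqref{resb} and lower semicontinuity, $\nabla\vv$ and $\nabla^2\vv$ belong to $L^2(Q_\infty)$. Hence $\vv\in X([-L,0];H)$ for all finite $L\le S$. Interpolation on balls between \eqref{cv1} and the bound for $\nabla^2\vv_n$ gives
\begin{equation}\label{cv2}
\nabla\vv_n\to\nabla\vv\quad\text{in }L^2_{\rm loc}(Q_\infty).
\end{equation}
Finally, we may assume that on compact subsets of $Q_\infty$ we have $r_n\rightharpoonup r$ weakly-$*$ in $L^\infty$ and $\jj_n\rightharpoonup\jj$ weakly in $L^2$. Then $\rho_*\le r\le\rho^*$, and \eqref{resmass} gives, in the sense of distributions,
\begin{equation}\label{limmass}
\partial_sr+\nabla\cdot(r\vv-\jj)=0\quad\text{in }Q_\infty .
\end{equation}

\textbf{Step 3. Passage to the limit.} Both factors of $r_n\partial_s\vv_n$ converge only weakly. Let $\zz\in C_0^\infty(Q_\infty;\R^2)$. For large $n$ we test \eqref{resmass} with $\vv_n\cdot\zz$ and obtain
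\begin{equation}\label{divcurl}
\iint r_n(\partial_s\vv_n+\vv_n\cdot\nabla\vv_n)\cdot\zz=-\iint r_n\vv_n\cdot(\partial_s\zz+\vv_n\cdot\nabla\zz)+\iint\jj_n\cdot\nabla(\vv_n\cdot\zz).
\end{equation}
By \eqref{cv1} and \eqref{cv2}, the right-hand side converges to the same expression in $(r,\vv,\jj)$.

The function $\vv\cdot\zz$ belongs to $H^1(Q_\infty)$ and has compact support, while $r$ and $r\vv-\jj$ are locally square integrable. It is therefore a valid test function in \eqref{limmass}, and so \eqref{divcurl} also holds for $(r,\vv,\jj)$. We conclude that
\[
\iint r_n(\partial_s\vv_n+\vv_n\cdot\nabla\vv_n)\cdot\zz\longrightarrow\iint r(\partial_s\vv+\vv\cdot\nabla\vv)\cdot\zz .
\]
Now take $\zz$ solenoidal and pass to the limit in \eqref{resNS}, using \eqref{Gzero}. By \eqref{conv} all terms of the limit equation lie in $L^2(Q_\infty)$, and we find
\[
\mathbb P\big(r(\partial_s\vv+\vv\cdot\nabla\vv)-\nu\Delta\vv\big)=0\qquad\text{for a.e. }s\in(-S,0).
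\]
Lemma \ref{Lliou} gives $\vv(0)=\boldsymbol0$, which contradicts \eqref{nonzero}.
\end{proof}

\subsubsection{Uniform-in-time estimates}\label{Sclose}
Fix $M>0$ and $\gamma\in(0,\frac14]$. On a time interval where $m\|\uu\|_{L^4}^4\le1$, inequality \eqref{H1} gives
\begin{equation}\label{H1b}
m\ddt\|\nabla\uu\|^2+c_1m\|\nabla^2\uu\|^2\le C_2\big(\cD+m\|\bg\|^2\big)
\end{equation}
with a constant $C_2\ge1$. Set $\lambda=\gamma/(2C_2)$, and choose $\eta\in(0,1]$ so that
\[
C_1\eta^{1/4}\le\min\{\gamma/2,\lambda c_1\}.
\]
Wherever $m\|\uu\|_{L^4}^4\le\eta$, we add $\lambda$ times \eqref{H1b} to \eqref{Rest} and get
\begin{equation}\label{key}
|\cR|+\lambda m\ddt\|\nabla\uu\|^2\le\gamma\big(\cD+m\|\bg\|^2\big).
\end{equation}
Together with \eqref{balance}, this implies \eqref{lyap} on the same interval.

By Poincar\'e's inequality, $(\rho(\phi)\bg,\uu)\le\frac14\cD+C_3\|\bg\|^2$. We now define
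\[
M_1=1+(C_3+2)M,\qquad K=4M_1,\qquad \delta=\delta(K,\eta),
\]
and assume \eqref{hypM} and \eqref{hypd}. The function
\[
N(T)=\sup_{[0,T]}E+\int_0^T\cD\dd t
\]
is continuous on $[0,T_*)$, and $N(0)\le M<K$. If $N(T)\le K$, then Proposition \ref{Pconc} shows that \eqref{key} and \eqref{lyap} hold on $[0,T]$. Since $\cL(0)\le M+1$, integration of \eqref{lyap} gives
\[
E(t)+\frac12\int_0^t\cD\dd\tau\le M_1\qquad\text{for }0\le t\le T.
\]
Thus $N(T)\le K$ implies $N(T)\le3M_1<K$. By continuity, $N\le3M_1$ on $[0,T_*)$. Then \eqref{H1K} holds for every $T<T_*$, and Proposition \ref{Ploc} gives $T_*=\infty$. This proves \eqref{unif}.

In particular $\uu\in L^2(0,\infty;\Vs)$. The uniform $H^3$-bound and the strict separation now follow from Proposition \ref{PCH} and the uniqueness expressed by \eqref{CHstab}. We let $\delta_0$ be the value of $\delta$ obtained for $\gamma=\frac14$. This completes the existence part of Theorem \ref{T1}.

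\subsection{Continuous dependence and uniqueness}\label{Suniq}
Let $(\uu_i,\phi_i,\mu_i)$, $i=1,2$, be strong solutions on $[0,T]$ with the same parameters and force, and let $(\uu,\phi)$ be their difference. No smallness is needed here. In this subsection, constants may depend on $\eps$, $m$ and the two solutions.

Set $\boldsymbol a=\partial_t\uu_2+\uu_2\cdot\nabla\uu_2-\bg$, which belongs to $L^2(\Omega\times(0,T))$. Then
\begin{multline*}
\rho(\phi_1)(\uu_t+\uu_1\cdot\nabla\uu)-\nu\Delta\uu+\nabla p\\
=-\rho(\phi_1)\uu\cdot\nabla\uu_2-\kappa\phi\,\boldsymbol a-\eps\nabla\cdot(\nabla\phi_1\otimes\nabla\phi+\nabla\phi\otimes\nabla\phi_2).
\end{multline*}
We test with $\uu$ and apply \eqref{kin} for the first solution. Since $\nabla\phi_1$ and $\nabla\phi_2$ are bounded, \eqref{Lady} gives
\begin{align*}
\frac12\ddt\int_\Omega\rho(\phi_1)|\uu|^2\dd x+\nu\|\nabla\uu\|^2
&\le C\big(\|\Delta\mu_1\|+\|\nabla\uu_2\|\big)\|\uu\|\|\nabla\uu\|\\
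&\quad+C\|\phi\|_{L^\infty}\|\boldsymbol a\|\|\uu\|+C\|\nabla\phi\|\|\nabla\uu\|.
\end{align*}
We have $\|\phi\|_{L^\infty}\le C(\|\phi\|+\|\Delta\phi\|)$ and $\|\nabla\phi\|^2\le\|\phi\|\|\Delta\phi\|$. Hence the right-hand side is at most
\[
\nu\|\nabla\uu\|^2+m\eps\|\Delta\phi\|^2+b(t)\big(\|\uu\|^2+\|\phi\|^2\big),
\]
where $b=C(1+\|\Delta\mu_1\|^2+\|\nabla\uu_2\|^2+\|\boldsymbol a\|^2)\in L^1(0,T)$. Adding \eqref{CHstab} and applying Gronwall's lemma, we arrive at
\[
\|\uu(t)\|^2+\|\phi(t)\|^2\le C\big(\|\uu(0)\|^2+\|\phi(0)\|^2\big),\qquad 0\le t\le T.
\]
Uniqueness follows, and Theorem \ref{T1} is proved.\qed

\section{The Energy Law}\label{S4}
\subsection{The corrected energy and convergence to equilibrium}
\begin{proof}[Proof of Theorem \ref{T2}]
Take $\lambda$ and $\delta$ from Section \ref{Sclose}, and reduce $\delta$ if necessary so that $\delta\le\delta_0$. We showed there that \eqref{lyap} and \eqref{key} hold on $(0,\infty)$. The constant $K$ does not depend on $\gamma$. The bound for $\cL-E$ follows from \eqref{unif}, and integration of \eqref{key} gives
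\[
\int_0^\infty|\cR|\dd t\le\lambda m\|\nabla\uu_0\|^2+\gamma(K+M)\le C_M\gamma .
\]

Now let $\bg=\boldsymbol0$ and $\gamma=\frac14$. In the rest of this proof, constants may depend on the parameters and on the solution. By \eqref{unif}, both $\|\nabla\uu\|^2$ and its derivative are integrable on $(0,\infty)$, so $\uu(t)\to\boldsymbol0$ in $\Vs$. By \eqref{lyap}, $\cL$ decreases to a limit $\cL_\infty$, and hence $E_f(\phi(t))\to\cL_\infty$.

Since $\nabla\mu$ is square integrable and $\phi$ is bounded in $H^3$, there are $t_k\to\infty$ such that $\nabla\mu(t_k)\to0$ in $L^2$ and $\phi(t_k)\to\phi_\infty$ in $H^2$. The limit is strictly separated from $\pm1$, has constant chemical potential, and satisfies $E_f(\phi_\infty)=\cL_\infty$.

We use the \L ojasiewicz--Simon inequality in the following form \cite[Section 6]{AW}. There are $\theta\in(0,\frac12]$ and $\sigma,C>0$ such that
\[
|E_f(\psi)-E_f(\phi_\infty)|^{1-\theta}\le C\inf_{k\in\R}\big\|-\eps\Delta\psi+\eps^{-1}W'(\psi)-k\big\|
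\]
whenever $\psi\in H^2$ has the same mean as $\phi_\infty$, $\partial_{\mathbf n}\psi=0$, and $\|\psi-\phi_\infty\|_{H^2}<\sigma$. Thus, while $\phi(t)$ lies in this ball,
\[
(\cL-\cL_\infty)^{1-\theta}\le C\big(\|\nabla\mu\|+\|\nabla\uu\|^{2(1-\theta)}\big)\le C\cD^{1/2}.
\]
If $\cL=\cL_\infty$ at some time, then $\cD=0$ afterwards and the solution is stationary. Otherwise \eqref{lyap} and \eqref{CH1} give, in the same ball,
\[
-\ddt(\cL-\cL_\infty)^\theta\ge c\,\cD^{1/2}\ge c\|\phi_t\|_{(H^1)'} .
\]
We integrate from $t_k$ and interpolate between $(H^1)'$ and $H^3$. Up to the first exit time from the ball, this gives
\[
\|\phi(t)-\phi(t_k)\|_{H^2}\le C\big(\cL(t_k)-\cL_\infty\big)^{\theta/4}.
\]
The right-hand side tends to zero as $k\to\infty$. For large $k$ the solution therefore never leaves the ball, and $\phi(t)\to\phi_\infty$ in $H^2$.
\end{proof}

\subsection{Growth of the uncorrected energy}
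\begin{proof}[Proof of Theorem \ref{T3}]
In this proof, constants may depend on the parameters and the data.

\medskip
\textbf{The derivative at $t=0$.} We claim that for admissible data with $\uu_0\in H^2$,
\begin{equation}\label{der0}
\lim_{t\downarrow0}\frac{E(t)-E(0)}t=\cR(0)-\cD(0).
\end{equation}
The field $\ww=\uu-\uu_0$ vanishes at $t=0$ and satisfies the equation in Lemma \ref{Llin}(i) with $r=\rho(\phi)$ and
\[
\hh=\nu\Delta\uu_0-\rho(\phi)\uu\cdot\nabla\uu-\phi\nabla\mu .
\]
Near $t=0$, \eqref{conv} gives $\|\hh\|^2\le C(1+\|\nabla^2\ww\|)$. Hence \eqref{lin} yields $\int_0^t\|\nabla^2\ww\|^2\dd\tau\le Ct$. Moreover,
\[
\big\|\nabla|\uu|^2-\nabla|\uu_0|^2\big\|\le2\|\ww\|_{L^4}\|\nabla\uu\|_{L^4}+2\|\uu_0\|_{L^\infty}\|\nabla\ww\|\le C\|\nabla\ww\|\big(1+\|\nabla^2\ww\|\big).
\]
The average of the right-hand side over $(0,t)$ tends to zero as $t\downarrow0$. Since $\nabla\uu$ and $\nabla\mu$ are continuous in $L^2$, \eqref{der0} follows from \eqref{balance}.

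\medskip
\textbf{Choice of profiles.} For fields on $\R^2$ define
\[
P(\UU,Z)=-\nu\|\nabla\UU\|^2-m\|\nabla Z\|^2-\frac{\kappa m}2\big(\nabla Z,\nabla|\UU|^2\big).
\]
Then
\begin{equation}\label{Pval}
P\Big(\UU,-\frac\kappa4|\UU|^2\Big)=\frac{\kappa^2m}{16}\big\|\nabla|\UU|^2\big\|^2-\nu\|\nabla\UU\|^2 .
\end{equation}
Fix $\UU_1\in C_{0,\sigma}^\infty(B(0,1))$ with $\|\nabla\UU_1\|\le\eta/2$ and $\UU_1\cdot\mathbf e_1\not\equiv0$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $L,N\ge1$ set
\[
\UU_2=L\,(\partial_2,-\partial_1)\big[y_2\,\chi(N^{-1}\ln|y|)\big],\qquad\UU=\UU_1+\UU_2 .
\]
The field $\UU_2$ belongs to $C_{0,\sigma}^\infty(\R^2)$ and equals $L\mathbf e_1$ in $B(0,1)$. Its gradient is supported in $\{1\le|y|\le e^N\}$ and is bounded by $CL/(N|y|)$, so $\|\nabla\UU_2\|^2\le CL^2/N$. In $B(0,1)$ we have
\[
\nabla|\UU|^2=2L\nabla(\UU_1\cdot\mathbf e_1)+\nabla|\UU_1|^2 .
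\]
Since $\kappa\ne0$, we can choose first $L$ and then $N$ so large that $\|\nabla\UU\|\le\eta$ and \eqref{Pval} is positive.

The fields $\nabla\Delta\psi$ with $\psi\in C_0^\infty(\R^2)$ are dense among the gradient fields in $L^2(\R^2)$. Indeed, a gradient field orthogonal to all of them is biharmonic and square integrable, hence zero. We can therefore fix $\psi\in C_0^\infty(\R^2)$ with $P(\UU,-\Delta\psi)>0$.

\medskip
\textbf{The initial data.} Let $x_0\in\Omega$, and let $\beta\in(0,1)$ satisfy $W(\beta)=0$. For small $a>0$, the functions
\[
\uu_0(x)=\UU\Big(\frac{x-x_0}a\Big),\qquad\phi_0(x)=\beta+\frac{a^2}\eps\,\psi\Big(\frac{x-x_0}a\Big)
\]
are smooth admissible data. They satisfy $\|\nabla\uu_0\|=\|\nabla\UU\|\le\eta$, and $E(0)\to0$ as $a\to0$. Furthermore,
\[
\mu_0(x)=-(\Delta\psi)\Big(\frac{x-x_0}a\Big)+\frac1\eps W'(\phi_0(x)),\qquad\|\nabla W'(\phi_0)\|=O(a^2).
\]
The Dirichlet inner product is invariant under dilations in the plane. Hence
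\[
\cR(0)-\cD(0)\longrightarrow P(\UU,-\Delta\psi)>0\qquad\text{as }a\to0 .
\]
For small $a$, the conclusion follows from \eqref{der0}.
\end{proof}

\appendix
\section{The Convective Cahn--Hilliard Equation}\label{AA}
In this appendix, constants may depend on $\eps$ and $m$. For a given velocity $\vv$ we consider
\begin{equation}\label{CHv}
\begin{gathered}
\phi_t+\vv\cdot\nabla\phi=m\Delta\mu,\qquad\mu=-\eps\Delta\phi+\eps^{-1}W'(\phi),\\
\partial_{\mathbf n}\phi=\partial_{\mathbf n}\mu=0,\qquad\phi(0)=\phi_0 .
\end{gathered}
\end{equation}

\begin{prop}\label{PCH}
Let $\phi_0$ be admissible and $\vv\in L^2(0,\infty;\Vs)$. Then \eqref{CHv} has a solution that belongs to the class \eqref{class} for every $T$. The quantities
\[
\|\mu\|_{L^\infty(0,\infty;H^1)},\qquad\|\phi\|_{L^\infty(0,\infty;H^3)},\qquad\Big(1-\sup_{\Omega\times(0,\infty)}|\phi|\Big)^{-1}
\]
are bounded in terms of $\phi_0$, the parameters and an upper bound for $\|\vv\|_{L^2(0,\infty;\Vs)}$.
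\end{prop}
\begin{proof}
Rescaling time by $m\eps$ and replacing $W$ by $\eps^{-2}W$ reduces the problem to $\eps=m=1$, with a potential of the same form. In this case, \cite[Theorem 2.4]{AGGio} and its estimates give a solution with $|\phi|<1$ almost everywhere and
\[
\phi\in L^\infty(0,\infty;H^2),\quad\phi_t\in L^2(0,\infty;H^1),\quad\mu\in L^\infty(0,\infty;H^1)\cap L^2_{\rm loc}([0,\infty);H^3).
\]
The $L^\infty$-in-time bounds there have the stated dependence.

Let $F(s)=W(s)+Bs^2/2$. In two dimensions, a solution of $-\Delta\phi+F'(\phi)=f$ with $\partial_{\mathbf n}\phi=0$ and $f\in H^1$ satisfies $\max|\phi|\le1-d$, where $d>0$ depends only on $\Omega$, $F$ and a bound for $\|f\|_{H^1}$; see \cite{GGM} and \cite[Lemma 3.2]{HW}. Applied with $f=\mu+B\phi$, this gives the separation. Elliptic regularity then gives the $H^3$-bound.

It follows that $\mu_t\in L^2(0,T;(H^1)')$. Since $\mu\in L^2(0,T;H^3)$ and $\partial_{\mathbf n}\mu=0$, the Lions--Magenes lemma gives $\mu\in C([0,T];H^1)$.
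\end{proof}

We need two further estimates. Testing \eqref{CHv} with $\mu$ and using $|(\vv\cdot\nabla\phi,\mu)|\le\|\vv\|\|\nabla\mu\|$, we get
\begin{equation}\label{CHen}
m\int_0^T\|\nabla\mu\|^2\dd t\le2E_f(\phi_0)+\frac1m\int_0^T\|\vv\|^2\dd t .
\end{equation}
Next, let $\phi_1,\phi_2$ be solutions in the class \eqref{class} with velocities $\vv_1,\vv_2$, and put $\phi=\phi_1-\phi_2$. Testing the difference of the equations with $\phi$ gives
\[
\frac12\ddt\|\phi\|^2+m\eps\|\Delta\phi\|^2=\frac m\eps\big(W'(\phi_1)-W'(\phi_2),\Delta\phi\big)-\big((\vv_1-\vv_2)\cdot\nabla\phi_2,\phi\big).
\]
By separation, $W'$ is Lipschitz on an interval containing the ranges of $\phi_1$ and $\phi_2$. Therefore
\begin{equation}\label{CHstab}
\ddt\|\phi\|^2+m\eps\|\Delta\phi\|^2\le C\big(\|\phi\|^2+\|\vv_1-\vv_2\|^2\big),
\end{equation}
where $C$ depends on the solutions only through their separation constants and $\sup|\nabla\phi_2|$.

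\section{The Fixed Point Argument for Local Solutions}\label{AB}
\begin{proof}[Proof of Proposition \ref{Ploc}]
We equip $X_T$ with the norm
\[
\|\uu\|_{X_T}^2=\sup_{[0,T]}\|\nabla\uu\|^2+\int_0^T\big(\|\uu_t\|^2+\|\nabla^2\uu\|^2\big)\dd t .
\]
For measurable $r$ with $\rho_*\le r\le\rho^*$ and for $\hh\in L^2(\Omega\times(0,T))$, consider the linear problem
\begin{equation}\label{linprob}
\mathbb P(r\uu_t-\nu\Delta\uu-\hh)=0,\qquad\uu(0)=\uu_0 .
\end{equation}
By \eqref{lin}, its solutions satisfy
\[
\|\uu\|_{X_T}^2\le C\Big(\|\nabla\uu_0\|^2+\int_0^T\|\hh\|^2\dd t\Big).
\]
The method of continuity, starting from the Stokes system with $r=\rho_*$, shows that \eqref{linprob} has exactly one solution in $X_T$.

The set $Y=\{\vv\in X_T:\|\vv\|_{X_T}^2\le R\}$ is convex. It is compact in $L^2(0,T;\Vs)$ by the Aubin--Lions lemma. Given $\vv\in Y$, extended by zero for $t>T$, let $(\phi,\mu)$ be the solution from Proposition \ref{PCH}. Let $\Phi(\vv)$ solve \eqref{linprob} with
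\[
r=\rho(\phi),\qquad\hh=-\rho(\phi)\vv\cdot\nabla\vv-\phi\nabla\mu+\rho(\phi)\bg .
\]
By \eqref{conv} and \eqref{CHen},
\[
\|\Phi(\vv)\|_{X_T}^2\le C\Big(1+\|\nabla\uu_0\|^2+\frac{E_f(\phi_0)}m+\int_0^\infty\|\bg\|^2\dd t\Big)+C\Big(R^2T^{1/2}+\frac{RT}{m^2}\Big).
\]
Choose $R$ to be twice the first term, and then $T$ so small that the second term is at most $R/2$. Then $\Phi(Y)\subset Y$.

To prove continuity, let $\vv_n\to\vv$ in $L^2(0,T;\Vs)$ with $\vv_n\in Y$. By Proposition \ref{PCH} and \eqref{CHstab}, $\phi_n\to\phi$ in $L^2(0,T;H^2)$. Consequently $\mu_n\to\mu$ strongly and $\nabla\mu_n\rightharpoonup\nabla\mu$ weakly in $L^2(\Omega\times(0,T))$. The functions $\phi_n$ and $\rho(\phi_n)$ converge boundedly in measure, and $\vv_n\cdot\nabla\vv_n\rightharpoonup\vv\cdot\nabla\vv$ in $L^2$. Hence every limit point of $\Phi(\vv_n)$ solves the problem defining $\Phi(\vv)$, and so $\Phi(\vv_n)\to\Phi(\vv)$.

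Schauder's theorem gives a fixed point, which is a strong solution on $[0,T]$. The pressure is recovered from the Helmholtz decomposition.

For fixed parameters and force, $T$ is bounded below in terms of an upper bound for $\|\nabla\uu_0\|+E_f(\phi_0)$. The value of a strong solution at any time is again admissible. By restarting and using the uniqueness from Section \ref{Suniq}, we obtain the maximal solution and the continuation criterion.
\end{proof}

\section{Proof of Lemma \ref{Lliou}}\label{AC}
\begin{proof}
By \eqref{Lady},
\[
\Lambda:=\int_{-S}^0\|\vv\|_{L^4}^4\dd s\le C\sup_{-S<s\le0}\|\vv(s)\|^2\int_{-S}^0\|\nabla\vv\|^2\dd s<\infty .
\]
Lemma \ref{Llin}(ii) with $\hh=\boldsymbol0$ and Gronwall's lemma give
\[
\|\nabla\vv(0)\|^2\le e^{C\Lambda}\|\nabla\vv(-L)\|^2\qquad\text{for every finite }L\in(0,S].
\]
If $S<\infty$, we take $L=S$. If $S=\infty$, the integrability of $\|\nabla\vv\|^2$ provides $L_k\to\infty$ with $\|\nabla\vv(-L_k)\|\to0$. In both cases $\nabla\vv(0)=0$. Since $\vv(0)\in L^2(H)$, we conclude that $\vv(0)=\boldsymbol0$.
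\end{proof}

\end{document}
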